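\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\pp}{\hat{\mathcal{P}}_+^\uparrow}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\numberwithin{equation}{section}

\begin{document}

\title{Twisted Statistics with Poincar\'e Quasi-Hopf Symmetry:\\
Classification and Unavoidable Non-Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balachandran and Qureshi found a Poincar\'e quasi-Hopf symmetry for
theories with twisted matter fields and untwisted gauge fields. We
determine all continuous exchange phases which admit a quasi-Hopf
symmetry in a theory with scattering in $d\geq4$ dimensions. They are
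exactly those produced by dressing with the conserved momenta and
charges. We also determine those which admit a Hopf symmetry: they
have a single noncommutativity parameter for all particles. If two
particles with different parameters scatter, then no covariant
coproduct for their statistics is coassociative, and every associator
obeys $\|\Phi-1\|\geq\sqrt2$, however weak the coupling or the
deformation. This constant is the best possible.
\end{abstract}

\section{Introduction}

On the Groenewold-Moyal plane, plane waves multiply according to
\begin{equation}
e_p\ast e_q=e^{-\frac i2p\theta q}e_{p+q},\qquad
p\theta q\equiv p_\mu\theta^{\mu\nu}q_\nu .
\end{equation}
The Poincar\'e group respects this product once its coproduct is
twisted \cite{Chaichian}. Bose and Fermi statistics must then be
twisted too \cite{BMPV}, which is achieved by dressing each creation
operator with the total momentum $P$.

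In the gauge theories of \cite{BPQV}, matter is dressed and gauge
fields are not. A particle of species $a$ is created by
$a_0^\dagger(a,p)e^{-\frac i2p\theta_aP}$, where $\theta_a=\theta$ for
matter and $\theta_a=0$ for gauge bosons. With $x=(a,p)$ and
$y=(b,q)$, these operators obey
\begin{equation}
a^\dagger(x)a^\dagger(y)=R(x,y)\,a^\dagger(y)a^\dagger(x),\label{exchange}
\end{equation}
where, $s_{ab}$ being the Bose-Fermi sign,
\begin{equation}
R(x,y)=s_{ab}\,e^{-\frac i2p(\theta_a+\theta_b)q}.\label{moyal}
\end{equation}

Balachandran and Qureshi \cite{BQ} constructed one symmetry algebra for
both kinds of particle. They adjoined a grading operator $u$, equal to
$-1$ on matter and $+1$ on gauge fields, and wrote down a twist
depending on $u$. Its coproduct is not coassociative, so the algebra is
quasi-Hopf \cite{Drinfeld,MS,Majid}.

Their result concerns one twist of one algebra. It does not say whether
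another twist, or a larger algebra, could describe the same particles
with a trivial or a small associator. It does not say which other
phases $R$ have a symmetry of this kind. Moreover $u$ commutes with the
interactions only if the number of matter particles is conserved modulo
two, and a Yukawa coupling of three matter fields violates that
condition.

In this paper we settle these points. We allow an arbitrary continuous
phase $R$ and an arbitrary symmetry algebra, and require the algebra to
commute with the scattering amplitudes. The results, stated precisely
in the sections indicated, are as follows.

\begin{itemize}
\item[(A)] $R$ admits a quasi-Hopf symmetry if and only if it comes
from a dressing by the conserved momenta and charges, with the normal
form (\ref{normal}). The symmetry can then be chosen to be an explicit
twist of the Poincar\'e and internal symmetry group. No grading
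operator is needed (sections \ref{exist} and \ref{necessary}).
\item[(B)] $R$ admits a Hopf symmetry if and only if it is a product of
a Moyal phase with a universal $\theta$, a dipole phase and a
bicharacter of the charges (section \ref{hopfsec}). These are also the
only phases with an associative spacetime algebra (section
\ref{functions}).
\item[(C)] For the phase (\ref{moyal}), let two species with
$\theta_a\neq\theta_b$ scatter. Then no symmetry algebra which
transforms the momenta covariantly has a coassociative coproduct
(section \ref{lack}). Given the cluster property, every symmetry
algebra has $\|\Phi-1\|\geq\sqrt2$, and the constant cannot be raised
(section \ref{size}).
\end{itemize}
The construction of \cite{BQ} is the case $\theta_a\in\{0,\theta\}$,
with $u$ conserved, of the existence half of (A).

Several earlier works are close to ours. The use of scattering to
restrict a symmetry is due to Coleman and Mandula \cite{CM}. Conditions
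linking a braiding to the interactions were studied for Hopf symmetries
by Sasai and Sasakura \cite{SS}. Associative translation invariant
$\ast$-products for a single field were classified in
\cite{GLV,Varshovi}, starting from the cocycle condition for all
off-shell momenta. Here $R$ is given only on the mass shells, and there
are many species. The dipole and charge phases in (B) are known
deformations \cite{BG,LM}; our statement is that, together with the
Moyal phase, they exhaust the list. Non-exponential exchange phases
occur in Lechner's deformations \cite{Lechner}. Species-dependent
coproducts which modify the addition of momenta were proposed in
\cite{Mixing}, whereas momenta here add in the ordinary way. We know of
no earlier classification or lower bound in the quasi-Hopf case.

\section{Quasi-Hopf Algebras and Their Statistics}\label{review}

We collect here the standard facts that will be used
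\cite{Drinfeld,Majid,JS}.

A symmetry algebra will be a von Neumann algebra $H$ with a coproduct
$\Delta$, a counit $\epsilon$, a unitary associator $\Phi$ and a
unitary $\cR$-matrix, obeying Drinfel'd's axioms for a quasitriangular
quasi-bialgebra. In particular
\begin{equation}
(id\otimes\Delta)\Delta(h)=\Phi\,\big((\Delta\otimes id)\Delta(h)\big)\Phi^{-1}.
\end{equation}
Tensor products are completed, and $\Delta$, $\epsilon$ and all
representations are normal $\ast$-homomorphisms. The Hopf case is
$\Phi=1$. Our proofs of necessity do not use an antipode. The algebras
which we construct are twisted group algebras, and are quasi-Hopf in
the same sense as the one in \cite{BQ}.

The braiding of two representations is $\sigma\cR$, where $\sigma$ is
the flip. Multiple products will be nested to the right, as in
$V_1\otimes(V_2\otimes(\cdots\otimes V_n))$. The statistics operator
$\tau_i$ brackets the factors $i$ and $i+1$ together, braids them, and
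restores the nesting. The axioms imply the following.
\begin{itemize}
\item[(F1)] The associator and the braiding commute with intertwiners
acting in any one of their factors. All ways of passing between two
given bracketings by associators agree.
\item[(F2)] The braiding of a block of $m$ factors with a block of $n$
factors is, after rebracketing, the product of the $mn$ operators
$\tau_i$ which carry the first block past the second.
\end{itemize}

\subsection{Twists}

Let $(H,\Delta_0,\cR_0)$ have trivial associator. Let $F\in H\otimes H$
be unitary and counital, that is,
$(\epsilon\otimes id)F=(id\otimes\epsilon)F=1$. Put
\begin{equation}
F^{(1)}=1,\qquad
F^{(n)}=(id\otimes\Delta_0^{(n-1)})(F)\,(1\otimes F^{(n-1)}),\label{Fn}
\end{equation}
where $\Delta_0^{(n-1)}:H\to H^{\otimes(n-1)}$ is the iterated
coproduct. Drinfel'd's twisting theorem says that
\begin{equation}
\Delta=F^{-1}\Delta_0F,\qquad \cR=F_{21}^{-1}\cR_0F,\qquad
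\Phi=(F^{(3)})^{-1}(\Delta_0\otimes id)(F)\,F_{12}\label{twisted}
\end{equation}
again fulfill the axioms. On a nested product of $n$ factors, $h\in H$
and the statistics operators act as
\begin{equation}
(F^{(n)})^{-1}\Delta_0^{(n)}(h)F^{(n)},\qquad
\tau_i=(F^{(n)})^{-1}\tau_i^0F^{(n)},\label{conj}
\end{equation}
where $\tau_i^0$ is the untwisted statistics operator. (See \cite{FS}
for the use of this conjugation for identical particles.)

\section{The Twisted Particles and Their Reactions}\label{setup}

Let $d\geq4$, and let $I$ be a finite set of species. Species $a$ has
the mass shell $X_a=\{p:p^2=m_a^2,\ p_0>0\}$, with $m_a\geq0$. This
shell is connected and simply connected, and lies in no affine
hyperplane. The one-particle space $V_a$ consists of square integrable
functions on $X_a$ with finitely many spin and internal components.
Points of the disjoint union $X$ of the shells are written $x=(a,p)$,
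$y=(b,q)$, $z=(c,k)$. For a list $\ba=(a_1,\dots,a_n)$, the nested
product of the $V_{a_i}$ is $V_\ba$.

An {\it exchange phase} is a continuous function $R:X\times X\to U(1)$
with $R(x,y)R(y,x)=1$.

The {\it amplitudes} are bounded operators $T:V_\ba\to V_{\ba'}$, the
blocks of $S-1$. Let $E(O)$ project on states with momenta in the set
$O$. We call $\bx\to\bx'$ a {\it reaction} if
\begin{equation}
E(O')\,T\,E(O)\neq0\quad\textrm{for all neighbourhoods $O$ of $\bx$ and $O'$ of $\bx'$.}
\end{equation}
Every $T\neq0$ has a reaction. Otherwise, cutting two compact sets into
finitely many small pieces, we would find that $T$ vanishes between
them.

We say that $a$ and $b$ {\it scatter} if $(p,q)\to(p',q')$ is a
reaction of $ab\to ab$ whenever $p+q=p'+q'$ and $p,q$ are not parallel.
The reactions form a closed set, so it is enough that they be dense
among these configurations. In the Breit frame one sees that every
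spacelike vector then occurs as a momentum transfer $t=p'-p$.

Our assumptions on the amplitudes are of the kind made in \cite{CM}.
\begin{itemize}
\item[(S1)] Every $T$ conserves total momentum.
\item[(S2)] Every species scatters with some species, and any two
species are linked by a chain of pairs which scatter.
\end{itemize}

We say that a symmetry algebra $H$, represented on the $V_a$,
{\it realizes} $R$ if
\begin{itemize}
\item[(R1)] on every $V_\ba$, the operator $\tau_i$ is multiplication
by $R(x_i,x_{i+1})$ followed by the flip;
\item[(R2)] every amplitude is an intertwiner.
\end{itemize}
Condition (R1) says that the statistics of $H$ is that of the
oscillators (\ref{exchange}). Condition (R2) says that $H$ is a
symmetry of the interacting theory.

The amplitudes determine a group of conserved charges. Let
$N\subset\ZZ^I$ be generated by the differences $\sum a_j'-\sum a_i$
belonging to the non-zero amplitudes, and set
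\begin{equation}
\Gamma=\ZZ^I/N,\qquad \cQ=\RR^d\times\Gamma,\qquad Q(x)=(p,[a])\in\cQ .
\end{equation}
The character group $\hat\cQ=\RR^d\times\hat\Gamma$ consists of the
translations and of the phase rotations of the species which commute
with $S$.

We extend functions on $X$ to formal integer combinations of points,
additively for $Q$ and for real functions, and multiplicatively for
phases. A reaction is identified with $\rho=\sum x_j'-\sum x_i$. Then
$Q(\rho)=0$, and expressions such as $R(\rho,y)$ and $R(\rho,\rho')$
are defined.

The phases which will turn out to be realizable are
\begin{equation}
R(x,y)=C(a,b)\,\frac{\xi_x(Q(y))}{\xi_y(Q(x))}.\label{normal}
\end{equation}
Here $x\mapsto\xi_x\in\hat\cQ$ is any continuous map, and $C$ is a
bicharacter of $\ZZ^I$ with
\begin{equation}
C(m,n)C(n,m)=1,\qquad C=1\ \textrm{on}\ N\times N.\label{Ccond}
\end{equation}
The phase (\ref{moyal}) has $C(a,b)=s_{ab}$ and
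$\xi_x(q,Z)=e^{-\frac i2p\theta_aq}$. Whenever $s_{ab}$ appears,
fermion parity is understood to be conserved.

We shall often {\it evaluate an operator identity on reactions}.
Suppose that both sides are products of continuous phases and of the
same two operators $T\otimes1$ and $1\otimes T'$, each occurring once.
($T'$ may be the identity on a spectator.) Choose a reaction of each,
and project the initial and final momenta on small neighbourhoods of
them. This replaces $T,T'$ by non-zero operators $T_*,T'_*$. Replacing
each phase by its value at the chosen momenta changes either side by at
most $\varepsilon\|T_*\|\|T'_*\|$, where $\varepsilon\to0$ as the
neighbourhoods shrink. Since $\|T_*\otimes T'_*\|=\|T_*\|\|T'_*\|$, the
products of the phases on the two sides agree at the chosen momenta.

\subsection{Conserved Phases}\label{conserved}

Call a continuous $\phi:X\to U(1)$ conserved if $\phi(\rho)=1$ for all
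reactions. {\it Every conserved phase is a character of $\cQ$:}
\begin{equation}
\phi(a,p)=\gamma([a])\,e^{i\zeta\cdot p},\qquad
\zeta\in\RR^d,\quad\gamma\in\hat\Gamma .\label{invariant}
\end{equation}
This is a form of the classical theorem on collision invariants
\cite{CK}. We give a proof which covers unequal and vanishing masses
and uses only continuity.

Let $a$ and $b$ scatter. Write $\phi=e^{iv}$ on $X_a$ and $\phi=e^{iw}$
on $X_b$, with $v,w$ continuous. Let $L=p\wedge\partial_p$ be the
bivector of Lorentz generators, $\wedge$ denoting the exterior product.
The components of
\begin{equation}
q\wedge L^{(p)}+p\wedge L^{(q)}=-p\wedge q\wedge(\partial_p-\partial_q)
\end{equation}
are smooth vector fields on $X_a\times X_b$. They annihilate $p+q$, and
vanish where $p$ and $q$ are parallel. Hence $v(p)+w(q)$ is constant
along their flows, and as distributions
\begin{equation}
q\wedge(Lv)(p)+p\wedge(Lw)(q)=0.\label{wedge}
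\end{equation}

Integrate (\ref{wedge}) against a test function $h(q)$. The vector
$\bar q=\int h(q)\,q$ can be anything, since $X_b$ spans $\RR^d$. Thus
$\bar q\wedge Lv$ is a linear function of $p$ for every $\bar q$. Each
component of $Lv$ occurs in such a product, so $Lv=Ap$ for a linear map
$A$ from vectors to bivectors. Likewise $Lw=Bq$. By bilinearity,
\begin{equation}
q\wedge Ap+p\wedge Bq=0\qquad\textrm{for all }p,q\in\RR^d.\label{AB}
\end{equation}
It follows that $q\wedge p\wedge Ap=0$ for all $q$. As $d\geq4$, this
gives $p\wedge Ap=0$.

In a basis $b_\mu$ of $\RR^d$ we therefore have
$Ab_\mu=b_\mu\wedge\zeta_{(\mu)}$ for some vectors $\zeta_{(\mu)}$.
Taking $p=b_\mu+b_\nu$ gives
$b_\mu\wedge b_\nu\wedge(\zeta_{(\nu)}-\zeta_{(\mu)})=0$. So the
$\lambda$-th component of $\zeta_{(\mu)}$ is the same for all
$\mu\neq\lambda$. Calling it $\zeta^\lambda$, we get
$Ap=p\wedge\zeta$, and (\ref{AB}) then gives $Bq=q\wedge\zeta$.

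Thus $L$ annihilates $v-\zeta\cdot p$ and $w-\zeta\cdot q$. The Lorentz
group is transitive on each shell, so both are constants. The vector
$\zeta$ is fixed by $\phi$ on either shell, and by (S2) it is the same
for all species. Finally, by (S1), the constants must define a
character of $\ZZ^I$ which is trivial on $N$. This proves
(\ref{invariant}).

\section{The Coproduct for a General Dressing}\label{exist}

Consider an undeformed theory with amplitudes $T^0$, invariant under
$G=\pp\times K$. Here $\pp$ is the covering group of the connected
Poincar\'e group and $K$ is a compact internal group. We may include
$\hat\Gamma$ in the centre of $K$. Different species differ in mass,
spin or internal quantum numbers, in the sense that no two of the $V_a$
share a subrepresentation.

{\it Every phase (\ref{normal}) is realized by a twist of the group
algebra of $G$. The amplitudes are the $T^0$ multiplied by phases of
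the initial and final states, and have the same reactions.}

We first turn $C$ into a dressing by charges. By (\ref{Ccond}),
$C(m,m)=(-1)^{\pi(m)}$, where $\pi:\ZZ^I\to\ZZ_2$ is additive and
vanishes on $N$. So $\pi$ is defined on $\Gamma$. The bicharacter
\begin{equation}
C'(m,n)=(-1)^{\pi(m)\pi(n)}C(m,n)
\end{equation}
has $C'(m,m)=1$ and is trivial on $N\times N$. Choose a basis $e_j$ of
$\ZZ^I$ such that $N$ is generated by multiples $n_je_j$, $n_j\geq0$.
Then
\begin{equation}
\omega_{ij}\equiv C'(e_i,e_j),\qquad \omega_{ij}^{n_in_j}=1.\label{omega}
\end{equation}

Give $Z\in\Gamma$ the coordinates $Z_j\in\{0,\dots,n_j-1\}$, or
$Z_j\in\ZZ$ if $n_j=0$. Let $\nu_j=n_j$ if $Z_j=n_j-1$, and $\nu_j=0$
otherwise. Adding $e_j$ to $Z$ changes $Z_j$ by $1-\nu_j$. Define
unitary operators on $\ell^2(\Gamma)$ by
\begin{equation}
W_j|Z\rangle=\mu_j(Z)|Z+e_j\rangle,\qquad
\mu_j(Z)=\prod_{l>j}\omega_{jl}^{Z_l}\prod_{i<j}\omega_{ij}^{-\nu_jZ_i}.
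\end{equation}
These are lattice magnetic translations with the twisted boundary
conditions of 't~Hooft \cite{tHooft}. For $i<j$, (\ref{omega}) gives
\begin{equation}
\frac{\mu_i(Z+e_j)}{\mu_i(Z)}=\omega_{ij}^{1-\nu_j},\qquad
\frac{\mu_j(Z+e_i)}{\mu_j(Z)}=\omega_{ij}^{-\nu_j(1-\nu_i)}=\omega_{ij}^{-\nu_j},
\end{equation}
so that $W_iW_j=\omega_{ij}W_jW_i$.

For a species $a=\sum l_je_j$, put $W_a=\prod W_j^{l_j}$ in any fixed
order. Then $W_a|Z\rangle=\kappa_a(Z)|Z+[a]\rangle$ for a phase
$\kappa_a$, and we rescale $W_a$ so that $\kappa_a(0)=1$. The relation
$W_aW_b=C'(a,b)W_bW_a$ reads
\begin{equation}
\frac{\kappa_a([b]+Z)\,\kappa_b(Z)}{\kappa_b([a]+Z)\,\kappa_a(Z)}=C'(a,b).
\end{equation}
Now set $f_x(\beta)=\xi_x(\beta)\kappa_a(Z)$ for $\beta=(k,Z)\in\cQ$.
Since $\xi_x$ is a character, we have $f_x(0)=1$ and
\begin{equation}
(-1)^{\pi(a)\pi(b)}\,
\frac{f_x(Q(y)+\beta)\,f_y(\beta)}{f_y(Q(x)+\beta)\,f_x(\beta)}=R(x,y)
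\qquad\textrm{for all }\beta.\label{key}
\end{equation}

Let $H$ be the von Neumann algebra generated by $G$ in its universal
unitary representation, with $\Delta_0(g)=g\otimes g$. Diagonalizing
the abelian subgroup $\hat\cQ$ gives a $\cQ$-valued observable
$\mathsf Q=(P,\mathsf Z)$. It is additive under $\Delta_0$, and its
bounded Borel functions lie in $H$. As $\mathsf Z$ is central, we can
take $\cR_0=(-1)^{\pi(\mathsf Z)\otimes\pi(\mathsf Z)}$.

Let $\delta_a\in H$ be the central support of the representation $V_a$.
This projector is $1$ on $V_a$, and $0$ on the other species and on the
vacuum. The twist is
\begin{equation}
F=\sum_a(\delta_a\otimes1)\,f_{(a,\,P\otimes1)}(1\otimes\mathsf Q)
+\Big(1-\sum_a\delta_a\Big)\otimes1.\label{F}
\end{equation}
It is unitary. It is counital because $\epsilon(\delta_a)=0$ and
$f_x(0)=1$. So (\ref{twisted}) defines a quasi-Hopf algebra.

By (\ref{Fn}), $F^{(n)}$ acts on $V_\ba$ as multiplication by
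\begin{equation}
F^{(n)}(\bx)=\prod_{i=1}^{n-1}f_{x_i}\big(Q(x_{i+1})+\dots+Q(x_n)\big).\label{Fnx}
\end{equation}
Exchanging $x_i$ and $x_{i+1}$ affects only the factors belonging to
these two particles. Hence (\ref{conj}) and (\ref{key}) give (R1). For
an $m$ to $n$ process put
\begin{equation}
T=(F^{(n)})^{-1}\,T^0\,F^{(m)}.\label{T}
\end{equation}
By (\ref{conj}) this is an intertwiner, which is (R2). It has the same
reactions as $T^0$. This completes the construction.

When $R(x,x)=(-1)^{\pi(a)}$ is the Bose-Fermi sign of the undeformed
theory, (\ref{key}) also shows that the operators
\begin{equation}
a^\dagger(x)=a_0^\dagger(x)\,f_x(\mathsf Q)
\end{equation}
obey (\ref{exchange}) on the undeformed Fock space. Then (\ref{T})
gives the matrix elements of $S-1$ between dressed states, as in the
scalar theory of \cite{BPdQ}.

\medskip
{\it Remark:}

Formula (\ref{Fnx}) involves only the blocks $\delta_a\otimes1$ of $F$.
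The last term of (\ref{F}) can therefore be changed at will, so long as
$F$ stays unitary and counital. When $u$ is conserved, the twist of
\cite{BQ} is one such choice. The projectors $\delta_a$ are available
whether or not $u$ is conserved, so (\ref{F}) also covers Yukawa
couplings and a separate $\theta_a$ for each multiplet. By
(\ref{conj}), the $\tau_i$, with their associators included, always
represent the permutation group.

\section{On the Necessity of Dressing}\label{necessary}

{\it Assume (S1) and (S2). If any symmetry algebra realizes $R$, then
$R$ has the form (\ref{normal}).} The algebra need not be a twist, and
need not contain the Poincar\'e group.

We begin by finding how an amplitude acts in the presence of other
particles. Let $J:V_\ba\otimes V_\bb\to V_{\ba\bb}$ be the
rebracketing. It can be built from associators which never split the
factor $V_\bb$. So by (F1) and (R2), any amplitude $T'$ acting on that
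factor obeys
\begin{equation}
J(1\otimes T')=(1\otimes T')J.\label{right}
\end{equation}
By (F2) and (R1), the braiding of $V_\ba$ with $V_\bb$ is given by
\begin{equation}
J\,\sigma\cR\,J^{-1}=\sigma U,\qquad
U=\textrm{multiplication by }R(\bx,\by)=\prod_{i,j}R(x_i,y_j).
\end{equation}
For an amplitude $T$ on $V_\ba$, (F1) gives
$\sigma\cR(T\otimes1)=(1\otimes T)\sigma\cR$. Conjugating by $J$ and
using (\ref{right}), we get
$\sigma U\,J(T\otimes1)J^{-1}=(1\otimes T)\sigma U$, or
\begin{equation}
J(T\otimes1)J^{-1}=U^{-1}(T\otimes1)U.\label{left}
\end{equation}

Now $T\otimes1$ commutes with $1\otimes T'$. By (\ref{right}) and
(\ref{left}), so does $U^{-1}(T\otimes1)U$. The unknown associator has
dropped out of this statement. Evaluating it on reactions $\bx\to\bx'$
and $\by\to\by'$ gives
$R(\bx,\by')/R(\bx',\by')=R(\bx,\by)/R(\bx',\by)$. Thus
\begin{equation}
R(\rho,\rho')=1\qquad\textrm{for all reactions }\rho,\rho'.\label{two}
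\end{equation}

It remains to solve (\ref{two}). Any phase
$\xi_x(Q(y))/\xi_y(Q(x))$ fulfills it, since $Q(\rho)=0$, so we may
divide $R$ by such phases.

We remove the dressing by momentum first. Write $R=e^{ir}$ with $r$
continuous. Then $r(x,y)+r(y,x)$ is constant on each $X_a\times X_b$.
Pick affinely independent points $p_0,\dots,p_d$ on one shell. For a
real function $h$ on $X$, define the vector $\ell(h)$ by
\begin{equation}
\ell(h)\cdot(p_j-p_0)=h(p_j)-h(p_0),\qquad j=1,\dots,d.
\end{equation}
The map $\ell$ is linear and kills constants. Applied to the exponent
of a conserved phase (\ref{invariant}), it returns $\zeta$. With a
subscript showing the variable on which $\ell$ acts, put
\begin{equation}
v(x)=\ell_y\,r(x,y),\qquad Mp=\ell_y\big(v(y)\cdot p\big),\qquad
w(x)=v(x)+\tfrac12Mp .
\end{equation}
The form $k\cdot Mp=(k\cdot\ell_y)(p\cdot\ell_z)\,r(y,z)$ is
antisymmetric. Hence $r'(x,y)=r(x,y)-w(x)\cdot q+w(y)\cdot p$ obeys
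\begin{equation}
\ell_y\,r'=-\tfrac12Mp+Mp-\tfrac12Mp=0,\qquad \ell_x\,r'=0.\label{ell}
\end{equation}
The second equation follows from the first, because
$r'(x,y)+r'(y,x)$ is locally constant.

Let $R'=e^{ir'}$. By (\ref{two}), $y\mapsto R'(\rho,y)$ is a conserved
phase. By (\ref{ell}) it has $\zeta=0$, so it is constant on each
shell. Fix a point $o_b$ on every shell $X_b$. We have just shown that
for $y\in X_b$, the phase $x\mapsto R'(x,y)/R'(x,o_b)$ is conserved. By
(\ref{ell}) it too has $\zeta=0$. So it equals $\eta_y([a])$, where
$\eta_y\in\hat\Gamma$ depends continuously on $y$. Using this twice,
\begin{equation}
R'(x,y)=\frac{\eta_y([a])}{R'(o_b,x)}
=R'(o_a,o_b)\,\frac{\eta_y([a])}{\eta_x([b])}.
\end{equation}
This gives (\ref{normal}), with
\begin{equation}
\xi_x(q,Z)=e^{iw(x)\cdot q}\,\eta_x(Z)^{-1},\qquad C(a,b)=R'(o_a,o_b).
\end{equation}
The factor $C$ inherits (\ref{two}), and so fulfills (\ref{Ccond}).
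Together with section \ref{exist}, this proves (A).

\subsection{The Hopf Case}\label{hopfsec}

{\it Assume (S1) and (S2). If a Hopf algebra realizes $R$, then}
\begin{equation}
R(x,y)=C([a],[b])\,
\exp i\big(-p\theta q+p\cdot D([b])-q\cdot D([a])\big).\label{hopf}
\end{equation}
{\it Here $\theta$ is one antisymmetric tensor for all species,
$D:\Gamma\to\RR^d$ is additive, and $C$ is a bicharacter of $\Gamma$
with $C(Z,Z')C(Z',Z)=1$. Conversely, in the setting of section
\ref{exist}, every phase (\ref{hopf}) is realized by a Hopf twist.}

If $\Phi=1$, then $J=1$. Evaluating (\ref{left}) with one spectator
gives
\begin{equation}
R(\rho,y)=1\qquad\textrm{for all reactions $\rho$ and all }y\in X.\label{one}
\end{equation}
By section \ref{conserved}, $R$ is a continuous character of $\cQ$ in
each argument separately. Every element of $\cQ$ is an integer
combination of the $Q(x)$, because the momentum transfers generate
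$\RR^d$. So $R$ descends to a skew bicharacter of $\cQ$, continuous in
each argument. On $\RR^d\times\RR^d$ it is the exponential of an
antisymmetric bilinear form. On $\RR^d\times\Gamma$ it is
$e^{ip\cdot D(Z)}$ with $D$ additive. This is (\ref{hopf}).

For the converse, define $\pi$ and $\omega_{ij}$ as in section
\ref{exist}. Now $\omega_{ij}^{n_i}=\omega_{ij}^{n_j}=1$, so that
\begin{equation}
f\big((p,Z),(q,Z')\big)=e^{-\frac i2p\theta q+ip\cdot D(Z')}
\prod_{i<j}\omega_{ij}^{Z_iZ'_j}\label{bichar}
\end{equation}
is a bicharacter of $\cQ$. The twist
$F=f(\mathsf Q\otimes1,1\otimes\mathsf Q)$ therefore has $\Phi=1$. The
functions $f_x=f(Q(x),\cdot\,)$ fulfill (\ref{key}), so (R1) and (R2)
follow as before. (The last factor in (\ref{bichar}) is Scheunert's
factorization of a commutation factor \cite{Scheunert}.)

\subsection{Several Noncommutativity Parameters}

As an application, give each pair of species its own antisymmetric
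tensor $\theta_{ab}=\theta_{ba}$, and let
$R=s_{ab}e^{-ip\theta_{ab}q}$. For elastic reactions of the pairs
$(a,b)$ and $(c,e)$ with transfers $t$ and $t'$, (\ref{two}) becomes
\begin{equation}
\exp\big[-i\,t\,(\theta_{ac}-\theta_{ae}-\theta_{bc}+\theta_{be})\,t'\big]=1.
\end{equation}
The transfers fill an open set, so the tensor in parentheses vanishes.
Adding these equations along chains, we see that it vanishes for all
$a,b,c,e$. With $c=a$ and $e=b$,
\begin{equation}
\theta_{ab}=\tfrac12(\theta_{aa}+\theta_{bb}).
\end{equation}
Thus (\ref{moyal}) is the only possibility in this family. In
particular, if matter has the parameter $\theta$ and gauge bosons have
$0$, their mutual parameter must be $\theta/2$, as it is in
\cite{BPQV,BQ}. Letting the gauge oscillators commute with the matter
oscillators leaves no quasi-Hopf symmetry at all. In the Hopf case,
(\ref{one}) gives $\theta_{ac}=\theta_{bc}$ in the same way, and all
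the parameters coincide.

\medskip
{\it Remark:}

The restriction (\ref{normal}) is significant even for one species. It
makes the exponent of $R$ a kernel of rank at most $2d+2$. For $d=4$,
$m>0$ and invertible $\theta$, the kernel $(p\theta q)^3$ has rank
$20$, the number of cubic monomials. So $R=e^{i(p\theta q)^3}$ is not
realized in any theory obeying (S1) and (S2).

\section{On the Failure of Coassociativity for Every Coproduct}\label{lack}

A non-trivial $\Phi$ can occur with a coassociative $\Delta$. We now
exclude this possibility for the phase (\ref{moyal}).

{\it Assume (S1). Let $H$ realize (\ref{moyal}), let
$\Theta\equiv\theta_a-\theta_b\neq0$, and let $ab\to ab$ have a
reaction with transfer $t\neq0$. Suppose that for some species $c$ and
each $\Lambda$ in the connected Lorentz group, a unitary $g\in H$ acts
on $V_{abc}$ so as to transform each of the three momenta by $\Lambda$.
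Then $\Delta$ is not coassociative.}

The condition on $g$ holds for all the twists of section \ref{exist},
since $F^{(3)}$ commutes with the three momenta.

Let $T$ be the amplitude for $ab\to ab$. With one spectator,
(\ref{left}) reads
\begin{equation}
\Phi(T\otimes1)\Phi^{-1}=U^{-1}(T\otimes1)U,\qquad
U=e^{-\frac i2p\Theta k}.\label{phiT}
\end{equation}
We have dropped from $U$ the factor
$\pm e^{-\frac i2(p+q)(\theta_b+\theta_c)k}$, which commutes with
$T\otimes1$ by (S1).

The operator (\ref{phiT}) commutes with the action of $g$ on $V_{abc}$.
If $\Delta$ were coassociative, $T\otimes1$ would commute with it as
well. Conjugating by $g$, we could then replace $p,k$ in $U$ by
$\Lambda p,\Lambda k$ without changing the right side of (\ref{phiT}).
Evaluating on the reaction, and using continuity in $\Lambda$, we get
\begin{equation}
(\Lambda t)\,\Theta\,(\Lambda k)=t\,\Theta\,k
\end{equation}
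for all $\Lambda$ and all $k\in X_c$, and hence for all $k\in\RR^d$.

The vectors $t$ with this property form a Lorentz invariant subspace.
It is not zero, so it is all of $\RR^d$. Then $\Theta$ is an invariant
antisymmetric tensor of rank two. Such a tensor vanishes for $d\geq3$,
which is a contradiction.

\section{The Spacetime Algebra}\label{functions}

The plane waves $e_\alpha$, $\alpha\in\cQ$, are functions on
$\RR^d\times\hat\Gamma$. For $\Gamma=\ZZ_2$ this is the two-sheeted
spacetime of \cite{BQ}. Consider a product
\begin{equation}
e_\alpha\ast e_\beta=f(\alpha,\beta)\,e_{\alpha+\beta},
\end{equation}
where $f$ is any nowhere vanishing function. It describes the
statistics (\ref{normal}) if
\begin{equation}
e_{Q(x)}\ast e_{Q(y)}=(-1)^{\pi(a)\pi(b)}R(x,y)\;e_{Q(y)}\ast e_{Q(x)}.\label{comm}
\end{equation}
If the species differ in mass or charge, (\ref{key}) shows that any $f$
with $f(Q(x),\beta)=f_x(\beta)$ does so.

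{\it Given (S1) and (S2), an associative product obeying (\ref{comm})
exists if and only if $R$ has the form (\ref{hopf}).}

Suppose that $\ast$ is associative, and let $\bx\to\bx'$ be a reaction.
The product of the $e_{Q(x_i)}$ and the product of the $e_{Q(x_j')}$
are non-zero multiples of the same plane wave. Moving $e_{Q(y)}$
through either of them must then produce the same factor. The signs
agree since $\pi$ is conserved. So (\ref{one}) holds, and (\ref{hopf})
follows. Conversely, the bicharacter (\ref{bichar}) defines an
associative product obeying (\ref{comm}).

Hence, when matter and gauge bosons scatter, no redefinition of the
product away from the mass shells makes the algebra of \cite{BQ}
associative.

\section{The Size of the Associator}\label{size}

One might still hope for an associator close to $1$ when $\theta$ or
the coupling is small. This too is impossible.

We need the cluster property \cite{WC}, which says that widely
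separated particles do not scatter. For the amplitude $T$ of
$ab\to ab$, with $p$ the momentum of $a$, it reads
\begin{equation}
\lim_{\lambda\to\infty}\|Te^{i\lambda p\cdot n}\psi\|=0
\qquad\textrm{for all $\psi$ and all spacelike }n.\label{cluster}
\end{equation}
By the Riemann-Lebesgue lemma, it holds whenever $T$ is compact at
fixed total momentum.

{\it Assume (S1). Let $H$ realize (\ref{moyal}), let
$\Theta=\theta_a-\theta_b\neq0$, and let $T\neq0$ obey (\ref{cluster}).
Then on $V_a\otimes V_b\otimes V_c$, for every species $c$,}
\begin{equation}
\inf_{\|\Psi\|=1}|\langle\Psi,\Phi\Psi\rangle|=0,\qquad
\textrm{and hence}\qquad\|\Phi-1\|\geq\sqrt2.\label{gap}
\end{equation}

The idea is that by (\ref{phiT}), a spectator of momentum $k$ displaces
$a$ relative to $b$ by $\frac12\Theta k$, and a large displacement
switches the scattering off.

There is a forward null vector $k_0$ such that $\Theta k_0$ is not a
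multiple of $k_0$. Otherwise the cone would lie in a finite union of
eigenspaces of $\Theta$, making $\Theta$ a multiple of the identity and
so zero. Since $k_0\cdot\Theta k_0=0$, the vector $\Theta k_0$ is
spacelike. Let $k_1$ be a forward null vector not parallel to $k_0$.
Then
\begin{equation}
k(\lambda)=\lambda k_0+\frac{m_c^2}{2\lambda\,k_0\cdot k_1}\,k_1\in X_c,
\qquad \Theta k(\lambda)=\lambda\,\Theta k_0+O(1/\lambda).
\end{equation}

Fix $\varepsilon>0$ and put $|T|=(T^\dagger T)^{1/2}$. Choose a unit
vector $\psi$ with
$\big\|\,|T|\psi-\|T\|\psi\,\big\|\leq\varepsilon\|T\|$. The function
$k\mapsto\|Te^{-\frac i2p\Theta k}\psi\|$ is continuous. By
(\ref{cluster}) and the strong continuity of translations, it tends to
zero along $k(\lambda)$. So it is less than $\varepsilon\|T\|$ on some
open subset of $X_c$. Let $\chi\in V_c$ be a unit vector supported
there, and let $\Psi=\psi\otimes\chi$. By (\ref{phiT}),
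\begin{equation}
\|(T\otimes1)\Phi^{-1}\Psi\|=\|(T\otimes1)U\Psi\|\leq\varepsilon\|T\|.
\end{equation}
Therefore
\begin{equation}
\|T\|\,|\langle\Psi,\Phi^{-1}\Psi\rangle|
\leq|\langle\Psi,(|T|\otimes1)\Phi^{-1}\Psi\rangle|+\varepsilon\|T\|
\leq2\varepsilon\|T\|.
\end{equation}
The strength $\|T\|$ of the interaction cancels. As
$\|(\Phi-1)\Psi\|^2=2-2\,\mathrm{Re}\langle\Psi,\Phi\Psi\rangle$, this
proves (\ref{gap}).

{\it The constant $\sqrt2$ is attained when $a$ and $b$ are scalars
with one component each.} To see this, put $P=p+q$ and write
\begin{equation}
p=\alpha P+r,\qquad q=(1-\alpha)P-r,\qquad r\cdot P=0,
\end{equation}
where $\alpha$ is a function of $P^2$. Let $\Pi$ be the unitary
involution $r\to-r$ of $V_a\otimes V_b$. It commutes with $G$. Each
mass and partial wave occurs only once in $V_a\otimes V_b$, so the
commutant of $G$ is abelian and lies in the algebra generated by $G$.
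Thus $\Pi$ is the image of an element of the algebra $H$ of section
\ref{exist}.

Let $\delta_{ab}\in H$ be the central support of $V_a\otimes V_b$. The
mass spectrum of this space is purely continuous, so
$\delta_{ab}\delta_e=0$ for every species $e$, and
$\epsilon(\delta_{ab})=0$. Take (\ref{F}) with
$f_x(k,Z)=e^{-\frac i2p\theta_ak}$. By the Remark in section
\ref{exist}, we may redefine $F$ on the block
$\delta_{ab}\otimes\delta_c$ to be
\begin{equation}
i\,\Pi\,\exp\Big[-\tfrac i2P\big(\alpha\theta_a+(1-\alpha)\theta_b\big)k\Big].
\end{equation}
This is then the action of $(\Delta_0\otimes id)(F)$ on
$V_a\otimes V_b\otimes V_c$. On the same space,
$F^{(3)}=F_{12}\,e^{-\frac i2(p\theta_ak+q\theta_bk)}$. So
(\ref{twisted}) gives
\begin{equation}
\Phi=F_{12}^{-1}\,\big(i\,e^{\frac i2r\Theta k}\,\Pi\big)\,F_{12},
\qquad\Phi^2=-1.
\end{equation}
The spectrum of $\Phi$ on this space lies in $\{i,-i\}$, and
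$\|\Phi-1\|=\sqrt2$ there.

\section{Final Remarks}

Two conditions govern the symmetry of a scattering theory with twisted
statistics. A Hopf symmetry exists when every reaction has trivial
exchange phase with every particle, (\ref{one}). A quasi-Hopf symmetry
exists when every reaction has trivial exchange phase with every
reaction, (\ref{two}). We have solved both conditions. Twisted matter
interacting with untwisted gauge bosons fulfills the second and
violates the first, so its non-associativity does not depend on the
choice of symmetry algebra.

We have assumed that the amplitudes exist as bounded operators, and
have not addressed the infrared problem of unbroken gauge theories. The
necessity statements hold for any amplitudes with the stated
properties. The existence statement concerns the dressed amplitudes
(\ref{T}), and makes no claim about other perturbative prescriptions
for $S$. Exchange factors which are matrices, or have modulus less than
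one as in \cite{Quon}, are not covered. We do not know whether $\sqrt2$
is attained for particles with spin.

\end{document}
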